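# A Sharp Function Proof of Weighted Norm Estimates for Rough Singular Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ojanen's weighted $L^p$ theorem for singular integrals whose kernel has an angular part in $L\log L$ and a rough radial factor. Hölder's inequality bounds one dyadic piece of the kernel at a time, and the pieces are combined using the sharp maximal function and a telescoping sum. No Littlewood–Paley theory, vector-valued inequality or starlike maximal operator is needed. The argument gives an explicit integrability exponent for the radial factor. When that factor is bounded, it removes the power bump from the weight condition for every $p$.

## Introduction

The operators
$$
Tf=\lim_{\epsilon\to0}T_\epsilon f,\qquad
T_\epsilon f(x)=\int_{|y|>\epsilon}\frac{\Omega(y)}{|y|^n}\,h(|y|)\,f(x-y)\,dy
$$
on $\mathbb R^n$, $n\ge2$, go back to R. Fefferman [Fe]. Here $\Omega$ is homogeneous of degree zero with mean zero on the sphere, and neither $\Omega$ nor $h$ is assumed smooth.

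Weighted estimates were obtained by Duoandikoetxea and Rubio de Francia [DR] for bounded $\Omega$, and by Watson [Wa] for $\Omega\in L^q$, $q>1$. For $\Omega\in L\log L$ and $h\equiv1$, Watson and Wheeden [WW] used conditions of $A_p$ type on rectangles covering the star-shaped set $\{|x|^n\le|\Omega(x)|\}$. Ojanen [Oj] extended their theorem to rough $h$ and to the truncations $T_\epsilon$. This extension is the theorem we reprove.

We know of no proof of it other than the original one. The extrapolation argument in [CU] concerns bounded kernels. The sparse bounds in [CCDO, DHL, Le, Wu] require at least $\Omega\in L^q$ for some $q>1$, and the $L\log L$ theorem of [AP] is unweighted.

The proof in [Oj] starts from a representation formula and applies weighted Littlewood–Paley theory. The resulting square functions are controlled by a starlike maximal theorem (derived from a theorem of Pérez), interpolation in the sequence norm, and the vector-valued inequality of Andersen and John together with an extension of it. The low frequencies need a separate kernel computation.

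We replace all of these steps by the Fefferman–Stein inequality and one elementary lemma. The part of $\Omega$ of size $2^{mn}$ contributes appreciably to the oscillation of $Tf$ on a ball through only $O(m)$ scales above the radius of the ball. Lemma 2.1 shows that these scales cost $O(m)$ times the norm of a *single* scale, even after taking the supremum over all radii.

Several ingredients are borrowed, though we include their proofs. The Fourier estimate of Lemma 3.1, and its interpolation against a crude weighted bound, come from [DR]. The level sets of $\Omega$, the cut after $Nm$ scales, and the use of Hölder's inequality in Lemma 3.2 appear in [Oj], which builds on [WW]. Proving weighted estimates through the sharp function is the method of Córdoba and Fefferman [CF]. Passing from one scale to all scales with a logarithmic loss is a theme of [Ca, Se, BRS]; see also [Le]. The telescoping in Lemma 2.1 is modelled on Davis's decomposition of a martingale [Da].

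Section 1 states the theorem. Section 2 lists the three classical results we quote and proves the lemma just mentioned. Section 3 treats a single dyadic piece of the kernel, and Section 4 proves the theorem.

We write $\langle g\rangle_E=|E|^{-1}\int_Eg$ and $\|g\|_{p,w}=(\int|g|^pw)^{1/p}$. Weights are locally integrable and positive almost everywhere. Constants $C$ never depend on $f$, on the indices of summation, or on a truncation of $h$.

## 1. Statement of main results

**Definition 1.1.** For $1\le\sigma<\infty$, a measurable function $h$ on $(0,\infty)$ belongs to $\mathcal H(\sigma)$ if $\int_u^{2u}|h(t)|^\sigma dt\le C_hu$ for all $u>0$. We put $\mathcal H(\infty)=L^\infty$. These classes decrease as $\sigma$ increases.

**Definition 1.2.** Let $\rho=|\Omega|^{1/n}$. Divide $S^{n-1}$ into $\Theta_0=\{\rho\le1\}$ and $\Theta_m=\{2^{m-1}<\rho\le2^m\}$, $m\ge1$, and put
$$S_m=\{t\theta:\ \theta\in\Theta_m,\ 0<t\le\rho(\theta)\}.$$
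A *cover* is a countable family of rectangles $R_{m,k}$, centered at the origin and of arbitrary orientation, such that $S_m\subset\bigcup_kR_{m,k}$ up to a null set for each $m\ge0$. The family of all translates and isotropic dilates of $R$ is denoted by $\mathcal B(R)$.

**Theorem 1.3.** *Let $\Omega\in L\log L(S^{n-1})$ be homogeneous of degree zero with mean zero, and let $\{R_{m,k}\}$ be a cover. Let $1<p<\infty$ and $1\le r<\infty$. Suppose that the weight $w$ satisfies one of the conditions*
$$
\langle w\rangle_R^{1/p}\,\langle w^{-rp'/p}\rangle_R^{1/(rp')}\le\frac{K_{m,k}}{|R_{m,k}|}\quad\text{for all }m,k\text{ and }R\in\mathcal B(R_{m,k}),\tag{1.1a}
$$
$$
\langle w^r\rangle_R^{1/(rp)}\,\langle w^{-p'/p}\rangle_R^{1/p'}\le\frac{K_{m,k}}{|R_{m,k}|}\quad\text{for all }m,k\text{ and }R\in\mathcal B(R_{m,k}),\tag{1.1b}
$$
*where*
$$\sum_{m,k}(m+1)K_{m,k}<\infty.\tag{1.2}$$
*Put $\sigma=r'\max\{p,p'\}$. If $h\in\mathcal H(\sigma)$, then $T$ and $T_\epsilon$, $\epsilon>0$, extend from $C_0^1(\mathbb R^n)$ to bounded operators on $L^p_w$, with norms bounded independently of $\epsilon$.*

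**Remark 1.4.** The main theorem of [Oj] is contained in the case $r>1$. It assumes (1.1a) for $p\le2$ and (1.1b) for $p\ge2$, and leaves the finite exponent $\sigma$ unspecified. Its stratified starlike covers are covers in our sense with additional size restrictions.

**Remark 1.5.** For $r=1$ we have $\sigma=\infty$, and both conditions reduce to the plain $A_p$ condition on $\mathcal B(R_{m,k})$. In [Oj] this case is a separate theorem, proved only for $p=2$. We have not found it in the literature for $p\ne2$.

## 2. Maximal operators

Let $B_l=B(0,2^l)$ and $P_lg(x)=\langle g\rangle_{x+B_l}$ for $l\in\mathbb Z$. Define
$$
Mg=\sup_lP_l|g|,\qquad M_ag=\big(M(|g|^a)\big)^{1/a},\qquad
g^\#(x)=\sup_l\,\inf_{c\in\mathbb C}\,\langle|g-c|\rangle_{x+B_l}.
$$
Up to dimensional constants, $Mg$ and $g^\#$ are the usual Hardy–Littlewood and sharp maximal functions. Recall that $v\in A_q$ means $\sup_Q\langle v\rangle_Q\langle v^{-1/(q-1)}\rangle_Q^{q-1}<\infty$, where $Q$ runs over all cubes.

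### 2.1. Three classical results

Let $1<q<\infty$. For (A) and (B), see [Du, Chapter 7].

**(A) Muckenhoupt's theorem and self-improvement.** If $v\in A_q$, then $M$ is bounded on $L^q_v$. Moreover, there is $\delta\in(0,q-1)$ such that $v^\gamma\in A_u$ whenever $0<\gamma<1+\delta$ and $u>q-\delta$.

In particular, $M_a$ is bounded on $L^q_v$ if $q>a$ and $v\in A_{q/a}$.

**(B) The Fefferman–Stein inequality.** If $v\in A_q$, then $\|g\|_{q,v}\le C\|g^\#\|_{q,v}$ for all bounded, compactly supported $g$.

**(C) Interpolation with change of measure** [SW]. Suppose a linear operator has norm at most $C_0$ on $L^2$ and at most $C_1$ on $L^{q_1}_{v_1}$, where $1<q_1<\infty$. If $0<\tau<1$ and
$$\frac1q=\frac\tau2+\frac{1-\tau}{q_1},\qquad v=v_1^{(1-\tau)q/q_1},\tag{2.1}$$
then it has norm at most $C_0^\tau C_1^{1-\tau}$ on $L^q_v$.

### 2.2. A block of consecutive scales

**Lemma 2.1.** *Let $1<q<\infty$ and let $v$ be any weight. For $j\in\mathbb Z$ let $\mu_j\ge0$ be supported in $\{|y|\le2^j\}$, with*
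$$\|\mu_j\|_1\le K,\qquad\|\mu_j*g\|_{q,v}\le K\|g\|_{q,v}\quad\text{for all }g\ge0.$$
*Then for every integer $L\ge1$ and every bounded $f$,*
$$\Big\|\sup_l\sum_{j=l+1}^{l+L}\mu_j*P_l|f|\Big\|_{q,v}\le(2^n+1)\,LK\,\|Mf\|_{q,v}.$$

*Proof.* Put $F_j=\sup_{l\ge j}P_l|f|$ and $D_j=F_{j-L}-F_j$. Then $0\le D_j\le Mf$. The sum of the $D_j$ over a residue class modulo $L$ telescopes and is at most $Mf$. Hence
$$\sum_jD_j^q\le L\,(Mf)^q.$$

If $|y|\le2^j$ and $l\ge j$, then $x-y+B_l\subset x+B_{l+1}$. So $F_j(x-y)\le2^nMf(x)$, and therefore $\mu_j*F_j\le2^nK\,Mf$.

For $l<j\le l+L$ we have $P_l|f|\le F_{j-L}=F_j+D_j$. By Hölder's inequality,
$$\sum_{j=l+1}^{l+L}\mu_j*P_l|f|\le2^nLK\,Mf+L^{1/q'}\Big(\sum_{j\in\mathbb Z}(\mu_j*D_j)^q\Big)^{1/q}.$$
The right side does not depend on $l$. The norm of its last term is at most
$$L^{1/q'}K\Big(\sum_j\|D_j\|_{q,v}^q\Big)^{1/q}\le LK\|Mf\|_{q,v}.\qquad\square$$

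## 3. Preliminaries

For $m\ge0$ and $j\in\mathbb Z$ define
$$
\kappa^m_j(y)=\frac{\Omega(y)}{|y|^n}\,h(|y|)\,\chi_{\Theta_m}\Big(\frac y{|y|}\Big)\chi_{(2^{j-1},2^j]}(|y|),
\qquad
K_m=\int_{\Theta_m}|\Omega|\,d\theta+\sum_kK_{m,k}.
$$
On $\Theta_m$ we have $|\Omega|\le2^{mn}$ and $m\le1+\log_2^+|\Omega|$. Thus $\Omega\in L\log L$ and (1.2) give
$$\sum_m(m+1)K_m<\infty.\tag{3.1}$$
The constants in the next two lemmas depend on $h$ only through its bound in Definition 1.1.

**Lemma 3.1.** *If $h\in\mathcal H(2)$, then*
$$\|\kappa^m_j\|_1\le CK_m,\qquad|\widehat{\kappa^m_j}(\xi)|\le C\,2^{mn}|2^j\xi|^{-1/4}.$$

*Proof.* The first bound is immediate in polar coordinates. For the second, put $\zeta=2^j\xi$ and write
$$\widehat{\kappa^m_j}(\xi)=\int_{1/2}^1h(2^jt)\int_{\Theta_m}\Omega(\theta)e^{-2\pi it\theta\cdot\zeta}\,d\theta\,\frac{dt}t.$$
Apply the Cauchy–Schwarz inequality in $t$ and expand the square:
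$$
|\widehat{\kappa^m_j}(\xi)|^2
\le C4^{mn}\iint\Big|\int_{1/2}^1e^{-2\pi it(\theta-\omega)\cdot\zeta}dt\Big|\,d\theta\,d\omega
\le C4^{mn}\iint\frac{d\theta\,d\omega}{|(\theta-\omega)\cdot\zeta|^{1/2}}.
$$
Here $\theta$ and $\omega$ range over $S^{n-1}$. In terms of the angles $\alpha,\beta$ that they make with $\zeta$, the last integral is at most
$$C|\zeta|^{-1/2}\int_0^\pi\!\!\int_0^\pi|\cos\alpha-\cos\beta|^{-1/2}\,d\alpha\,d\beta.$$
This integral is finite because $|\cos\alpha-\cos\beta|=2|\sin\frac{\alpha+\beta}2\sin\frac{\alpha-\beta}2|$. $\square$

**Lemma 3.2.** *If (1.1a) holds and $h\in\mathcal H(r'p')$, then for $m\ge1$, $j\in\mathbb Z$ and $g\ge0$,*
$$\big\||\kappa^m_j|*g\big\|_{p,w}\le CK_m\|g\|_{p,w}.$$

*Proof.* Let $t=2^{j-m+1}$. If $\kappa^m_j(y)\ne0$, then $|y|/t\le2^{m-1}<\rho(y)$, so $y\in tS_m$. For such $y$ we also have $|\Omega(y)||y|^{-n}\le(4/t)^n$. Writing $H_R(y)=|h(|y|)|\chi_R(y)$, we obtain
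$$|\kappa^m_j|\le4^nt^{-n}\sum_kH_{tR_{m,k}}\quad\text{a.e.}$$
It therefore suffices to prove, for $R=tR_{m,k}$, that
$$\|H_R*g\|_{p,w}\le Ct^nK_{m,k}\|g\|_{p,w}.\tag{3.2}$$

First, $\|H_R\|_{r'p'}\le C|R|^{1/(r'p')}$. This is trivial if $r=1$. If $r>1$, summing over dyadic intervals gives $\int_0^u|h(s)|^{r'p'}s^{n-1}ds\le Cu^n$, and we integrate over $R$ in polar coordinates.

Now tile $\mathbb R^n$ by translates $Q$ of $R$, and let $2Q$ be the concentric double of $Q$. If $x\in Q$, then $x-R\subset2Q$. Hölder's inequality with exponents $r'p'$, $rp'$ and $p$ gives
$$H_R*g(x)\le C|R|^{1/(r'p')}\Big(\int_{2Q}w^{-rp'/p}\Big)^{1/(rp')}\|g\chi_{2Q}\|_{p,w}.$$
Since $2Q\in\mathcal B(R_{m,k})$, condition (1.1a) yields
$$\|(H_R*g)\chi_Q\|_{p,w}\le C|R|\frac{K_{m,k}}{|R_{m,k}|}\|g\chi_{2Q}\|_{p,w}=Ct^nK_{m,k}\|g\chi_{2Q}\|_{p,w}.$$
The sets $2Q$ have bounded overlap, so summing $p$th powers proves (3.2). $\square$

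## 4. Proof of the weighted norm estimates

We may assume that $\Omega$ is not zero almost everywhere. We begin with three reductions.

*Truncation.* It suffices to prove a uniform bound with $h$ replaced by $h\chi_J$, where $J$ is any interval with compact closure in $(0,\infty)$. Indeed, let $f\in C_0^1$. The operator with $J=(\epsilon,u)$ takes the value $T_\epsilon f(x)$ at $x$ once $u$ is large. For $\epsilon'<\epsilon$, the cancellation of $\Omega$ gives
$$|T_{\epsilon'}f-T_\epsilon f|\le\|\Omega\|_1\|\nabla f\|_\infty\int_0^\epsilon|h|\le C\epsilon\|\nabla f\|_\infty,$$
so $T_\epsilon f$ converges pointwise. Fatou's lemma and the density of $C^1_0$ in $L^p_w$ then give the theorem.

From now on $h$ is truncated in this way, which does not increase its bound in Definition 1.1, and $f$ is bounded with compact support. Then $\sum_{m,j}\|\kappa^m_j\|_1<\infty$, and $Tf=\sum_{m,j}\kappa^m_j*f$ is also bounded with compact support.

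*Duality.* We may assume (1.1a). Condition (1.1b) for $(p,w)$ is condition (1.1a) for $(p',w^{-p'/p})$, and $\sigma$ is the same for both pairs. The transpose of $T$ has angular part $\Omega(-\,\cdot)$, for which the same symmetric rectangles form a cover.

*Choice of an exponent.* There is a number $a$ such that
$$1<a<\min\{2,p\},\qquad h\in\mathcal H(a'),\qquad w\in A_{p/a}.\tag{4.1}$$
To see this, fix one rectangle $R_{m,k}$. Every cube lies in a member of $\mathcal B(R_{m,k})$ of comparable measure, so (1.1a) gives $w\in A_{1+(p-1)/r}$. If $r>1$, take $a=\sigma'$. This works because $\sigma>2$ and
$$\frac pa=p-\frac p\sigma\ge p-\frac{p-1}{r'}=1+\frac{p-1}r.$$
If $r=1$, then $h$ is bounded, and by (A) any $a$ close enough to $1$ will do.

The argument will be used twice, so we let $(q,v)$ denote either $(p,w)$ or $(a',1)$. In both cases
$$q>a,\qquad v\in A_{q/a},\qquad\big\||\kappa^m_j|*g\big\|_{q,v}\le CK_m\|g\|_{q,v}\quad(m\ge1).\tag{4.2}$$
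The last inequality is Lemma 3.2 for the first pair. For the second it follows from Lemma 3.1 and Young's inequality.

### 4.1. The decomposition

Put
$$\kappa_j=\sum_m\kappa^m_j,\qquad T^lf=\sum_{j\le l}\kappa_j*f,\qquad\Delta_yg(x)=g(x+y)-g(x).$$
Let $N\ge1$ be an integer, to be chosen in Section 4.3. For every $l$,
$$Tf=\sum_{m\ge1}\sum_{s=1}^{Nm}\kappa^m_{l+s}*f+\sum_{m\ge0}\sum_{s>Nm}\kappa^m_{l+s}*f+T^lf.$$
Average $|Tf-c|$ over $x+B_l$, taking $c$ to be the value at $x$ of the second double sum. This gives
$$(Tf)^\#\le\mathrm I+\mathrm{II}+\mathrm{III},\tag{4.3}$$
where
$$
\mathrm I=\sum_{m\ge1}\sup_l\sum_{s=1}^{Nm}|\kappa^m_{l+s}|*P_l|f|,\qquad
\mathrm{II}=\sum_{m\ge0}\sum_{s>Nm}G_{m,s}f,\qquad
\mathrm{III}=\sup_lP_l|T^lf|,
$$
and
$$G_{m,s}f(x)=\sup_l\frac1{|B_l|}\int_{B_l}\big|\Delta_y(\kappa^m_{l+s}*f)(x)\big|\,dy.$$

### 4.2. Term I

By Lemma 3.1 and (4.2), Lemma 2.1 applies with $\mu_j=|\kappa^m_j|$, $K=CK_m$ and $L=Nm$. Together with (3.1) and (A), it gives
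$$\|\mathrm I\|_{q,v}\le CN\sum_mmK_m\,\|Mf\|_{q,v}\le CN\|f\|_{q,v}.\tag{4.4}$$

### 4.3. Term II

We first estimate $G_{m,s}$ on $L^2$. Apply the Cauchy–Schwarz inequality in $y$ and bound the supremum by a sum. Plancherel's theorem and Lemma 3.1 give
$$
\begin{aligned}
\|G_{m,s}f\|_2^2
&\le C4^{mn}\int|\hat f(\xi)|^2\sum_l\min\{1,|2^l\xi|\}^2\,|2^{l+s}\xi|^{-1/2}\,d\xi\\
&\le C4^{mn}2^{-s/2}\|f\|_2^2.
\end{aligned}\tag{4.5}
$$

Next, if $|z-x|\le2^j$, then Hölder's inequality and $h\in\mathcal H(a')$ give
$$|\kappa^m_j*f(z)|\le C2^{mn}\langle|f|^a\rangle_{x+B_{j+1}}^{1/a}.$$
Hence, for $s\ge1$,
$$G_{m,s}f\le C2^{mn}M_af.\tag{4.6}$$

Define $q_1$ and $v_1$ by (2.1), so that $v_1=v^\gamma$ with $\gamma=q_1/((1-\tau)q)$. As $\tau\to0$ we have $q_1\to q$ and $\gamma\to1$. By (A) we can therefore fix $\tau>0$ with $q_1>a$ and $v_1\in A_{q_1/a}$. Then (4.6) bounds $G_{m,s}$ on $L^{q_1}_{v_1}$ by $C2^{mn}$. Interpolating with (4.5), we get
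$$\|G_{m,s}f\|_{q,v}\le C2^{mn-\tau s/4}\|f\|_{q,v}.\tag{4.7}$$

Here (C) is applied to a linearization. Only finitely many $l$ contribute to $G_{m,s}$. So, given $f$, we can choose a measurable integer-valued $l(x)$ and a measurable unimodular $u(x,y)$ such that
$$Ug(x)=\frac1{|B_{l(x)}|}\int_{B_{l(x)}}u(x,y)\,\big[\Delta_y(\kappa^m_{l+s}*g)(x)\big]_{l=l(x)}\,dy$$
satisfies $Uf=G_{m,s}f$. The operator $U$ is linear, and $|Ug|\le G_{m,s}g$ for all $g$.

Now fix $N>4n/\tau$. Summing (4.7) gives
$$\|\mathrm{II}\|_{q,v}\le C\sum_{m\ge0}2^{m(n-\tau N/4)}\|f\|_{q,v}\le C\|f\|_{q,v}.\tag{4.8}$$

### 4.4. Term III

By (B), (4.3), (4.4) and (4.8), both pairs $(q,v)$ satisfy
$$\|Tf\|_{q,v}\le C\|f\|_{q,v}+C\|\mathrm{III}\|_{q,v}.\tag{4.9}$$

Call an exponent $b\in(1,\infty)$ *good* if $T$ is bounded on unweighted $L^b$, uniformly in the interval $J$. The operator $T^l$ is the truncation to $J\cap(0,2^l]$. On $x+B_l$ we have $T^lf=T^l(f\chi_{x+B_{l+1}})$. So for good $b$,
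$$\mathrm{III}(x)\le\sup_l|B_l|^{-1/b}\,\big\|T^l(f\chi_{x+B_{l+1}})\big\|_b\le CM_bf(x).\tag{4.10}$$

*The exponent $2$ is good.* The kernel $\kappa_j$ has integral zero, is supported in $\{|y|\le2^j\}$, and satisfies $\|\kappa_j\|_1\le C$. Thus $|\hat\kappa_j(\xi)|\le C|2^j\xi|$. Given $\xi\ne0$, choose $l$ with $1\le|2^l\xi|<2$. The two bounds of Lemma 3.1, together with (3.1), give
$$\sum_j|\hat\kappa_j(\xi)|\le C\sum_{j\le l}2^{j-l}+C\sum_{m\ge0}\Big(5nm\,K_m+\sum_{s>5nm}2^{mn-s/4}\Big)\le C.$$
The claim follows from Plancherel's theorem.

*The exponent $a$ is good.* Use (4.9) with $(q,v)=(a',1)$ and (4.10) with $b=2$. Since $a'>2$, the operator $M_2$ is bounded on $L^{a'}$, so $a'$ is good. A convolution operator has the same norm on $L^a$ as on $L^{a'}$, so $a$ is good too.

Finally, use (4.9) with $(q,v)=(p,w)$ and (4.10) with $b=a$. Since $w\in A_{p/a}$,
$$\|Tf\|_{p,w}\le C\|f\|_{p,w}+C\|M_af\|_{p,w}\le C\|f\|_{p,w},$$
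uniformly in $J$. Theorem 1.3 is proved. $\square$

## References

[AP] A. Al-Salman and Y. Pan, *Singular integrals with rough kernels in $L\log L(S^{n-1})$*, J. London Math. Soc. (2) **66** (2002), 153–174.

[BRS] D. Beltran, J. Roos and A. Seeger, *Multi-scale sparse domination*, Mem. Amer. Math. Soc. **298** (2024), no. 1491.

[Ca] A. Carbery, *Variants of the Calderón–Zygmund theory for $L^p$-spaces*, Rev. Mat. Iberoamericana **2** (1986), 381–396.

[CCDO] J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, *A sparse domination principle for rough singular integrals*, Anal. PDE **10** (2017), 1255–1284.

[CF] A. Córdoba and C. Fefferman, *A weighted norm inequality for singular integrals*, Studia Math. **57** (1976), 97–101.

[CU] D. Cruz-Uribe, *Extrapolation and factorization*, arXiv:1706.02620.

[Da] B. Davis, *On the integrability of the martingale square function*, Israel J. Math. **8** (1970), 187–190.

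[DHL] F. Di Plinio, T. P. Hytönen and K. Li, *Sparse bounds for maximal rough singular integrals via the Fourier transform*, arXiv:1706.09064.

[Du] J. Duoandikoetxea, *Fourier Analysis*, Grad. Stud. Math. 29, Amer. Math. Soc., 2001.

[DR] J. Duoandikoetxea and J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. **84** (1986), 541–561.

[Fe] R. Fefferman, *A note on singular integrals*, Proc. Amer. Math. Soc. **74** (1979), 266–270.

[Le] A. K. Lerner, *A weak type estimate for rough singular integrals*, arXiv:1705.07397.

[Oj] H. Ojanen, *Weighted norm estimates and representation formulas for rough singular integrals*, arXiv:math/9807085.

[Se] A. Seeger, *Some inequalities for singular convolution operators in $L^p$-spaces*, Trans. Amer. Math. Soc. **308** (1988), 259–272.

[SW] E. M. Stein and G. Weiss, *Interpolation of operators with change of measures*, Trans. Amer. Math. Soc. **87** (1958), 159–172.

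[Wa] D. K. Watson, *Weighted estimates for singular integrals via Fourier transform estimates*, Duke Math. J. **60** (1990), 389–399.

[WW] D. K. Watson and R. L. Wheeden, *Norm estimates and representations for Calderón–Zygmund operators using averages over starlike sets*, Trans. Amer. Math. Soc. **351** (1999), 4127–4171.

[Wu] Y. Wu, *Sparse bounds for maximal rough singular integrals*, arXiv:2609.03751.
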